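\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\im{\mathrm{i}}
\def\co{\mathcal{O}}
\def\e{\epsilon}
\def\re{\operatorname{Re}}

\begin{document}

\title{\textbf{Holographic spread complexity without $SL(2,\mathbb R)$ symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing derivations of the relation between spread complexity and the radial momentum of a bulk probe rely on $SL(2,\mathbb R)$ coherent states. We remove this assumption. For a quantized scalar probe in a static, asymptotically AdS background, we compute the spread complexity of an operator quench at leading order in the regulator, without taking a semiclassical limit. The result depends only on the conformal class of the radial geometry. It is proportional to $\sinh^2(\pi t/\beta)$ for black holes in any dimension, to $t^2$ for a continuous spectrum at zero temperature, and to $\sin^2(\pi t/2L)$ for a radial interval of optical length $L$. In the first two cases the relative error vanishes uniformly in time. All three laws express a single momentum--complexity relation, in which the momentum is conjugate to distance in the complete constant-curvature metric conformal to the radial geometry. The proper-momentum proposal holds if and only if this metric is the physical one. For the AdS$_5$ black brane, the late-time growth rate exceeds the proper-momentum prediction by the factor $e^{\pi/4}/\sqrt2$.
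\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

A recurring idea in the AdS/CFT correspondence \cite{Maldacena} is that gravitational attraction has an information-theoretic counterpart on the boundary. An object falls as its dual state becomes more complex, and its momentum measures how fast this happens \cite{Susskind,Barbon}. Spread complexity \cite{BCMW}, the analogue for states of Krylov operator complexity \cite{Parker}, makes the idea testable, because it is fixed by a two-point function.

Caputa et al.\ \cite{Caputa} matched the growth rate of spread complexity to the proper radial momentum in AdS$_3$ and BTZ. Li and Tian \cite{LiTian} derived this relation by quantizing the probe in global AdS. They identified a sufficient mechanism: the state is a generalized coherent state, and the Hamiltonian lies in the corresponding algebra. They left open the case of backgrounds without this symmetry, where they expected dispersion to spoil a description by a single momentum.

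Other work has gone in two directions. One is to compute the complexity of more general states in AdS$_3$/CFT$_2$ \cite{Fatemiabhari,QLT}. In particular, \cite{QLT} finds that the relation fails for generic initial velocities, and that at fixed angular momentum the complexity is given by the lapse function. The other is to adopt the relation as a prescription, for example in confining geometries \cite{FN,Chatzis}, renormalization-group flows \cite{NR}, Lifshitz black branes \cite{Lifshitz} and defect geometries \cite{Conti}. The thermofield double state itself, which poses a different Krylov problem, is studied in \cite{Bhattacharya}. To our knowledge, the complexity of the probe state has not been computed in a general background.

In this work we carry out that computation for static backgrounds. We find that a momentum--complexity relation survives the loss of symmetry, but that the momentum is in general not the proper one.

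\subsection{A brief review of the proposal and its extension}

Consider the metric
\be
ds^2=N(z)^2(-dt^2+dz^2)+R(z)^2d\Sigma_{d-1}^2,\qquad 0<z<L\le\infty,
\label{metric}
\ee
with an AdS boundary of unit radius at $z=0$, and the state
\be
|\psi(t)\rangle\propto e^{-(\e+\im t)H}\co|\Omega\rangle .
\label{state}
\ee
Here $|\Omega\rangle$ is the vacuum or the Hartle--Hawking state, $H$ is the Killing Hamiltonian that annihilates it, and $\e$ is a small regulator. The spread complexity is $C(t)=\sum_n n|\langle K_n|\psi(t)\rangle|^2$, where the Krylov basis $|K_n\rangle$ is obtained by orthonormalizing $H^n|\psi(0)\rangle$. The proposal of \cite{Caputa} reads
\be
\dot C=\frac{p_\rho}{\e},\qquad d\rho=N\,dz,
\label{old}
\ee
where $p_\rho$ is the momentum of a particle released from rest at $z=\e$, and we orient $\rho$ inward.

We define a weight $h$, and normalize the Hermitian operator $\co$, by
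\be
G(\tau)\equiv\langle\Omega|\co\,e^{-\tau H}\co|\Omega\rangle=\int e^{-\tau E}d\varrho(E),
\qquad \lim_{\tau\to0}\tau^{2h}G(\tau)=1 .
\label{UV}
\ee
An operator of dimension $\Delta$ inserted at a point has $h=\Delta$. Its projection onto one harmonic of a compact $\Sigma$ has $h=\Delta-\frac{d-1}{2}$. For $d=1$ the two coincide. Throughout, $h>1/2$.

Our main result is that, for a single harmonic and $\e\to0$,
\be
C(t)\simeq\frac{2h}{\e^2\kappa^2}\sinh^2\frac{\kappa t}{2},
\label{main}
\ee
whatever the functions $N$ and $R$. The constant $\kappa$ is determined by the way the geometry ends:
\begin{center}
\begin{tabular}{llll}
\hline
background & Euclidean $(t,z)$ section & $\kappa$ & $\hat N(z)$\\
\hline
I. horizon & disk & $2\pi/\beta$ & $\kappa/\sinh\kappa z$\\
II. $L=\infty$, zero temperature & half-plane & $0$ & $1/z$\\
III. $L<\infty$ & strip & $\im\pi/L$ & $(\pi/L)/\sin(\pi z/L)$\\
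\hline
\end{tabular}
\end{center}
The last column is the conformal factor of the complete hyperbolic metric on the section. More precisely, we prove the following.
\begin{enumerate}
\item In classes I and II, the ratio of the two sides of \eqref{main} tends to one uniformly for $0<t<\infty$. In class III, their difference is $o(\e^{-2})$ on bounded time intervals.
\item The uniform statement also holds for point insertions in planar black branes with $N\le R$. With $\kappa=0$, it holds for point insertions in any Poincar\'e-invariant vacuum with $d\ge3$, holographic or not.
\item In all three classes, at fixed $t$,
\be
C(t)=\frac1\e\int_0^t p_{\hat\rho}\,dt'+o(\e^{-2}),\qquad d\hat\rho=\hat N\,dz .
\label{new}
\ee
For a single harmonic in class I, this also holds in the differential form $\dot C=p_{\hat\rho}/\e+o(\e^{-2})$.
\item Up to a shift and a rescaling, no other radial coordinate works. Hence \eqref{old} holds if and only if $N=\hat N$.
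\end{enumerate}

The paper is arranged as follows. Section \ref{sec_measure} quantizes the probe and derives bounds that compare the complexities of two spectral measures. Section \ref{sec_bh} treats black holes, and Section \ref{sec_zero} treats zero temperature. Section \ref{sec_classical} gives the classical interpretation, and Section \ref{sec_summary} collects the limitations and open problems. The required properties of the mode functions are derived in Appendix \ref{app}.

\section{Spread complexity from the spectral measure}
\label{sec_measure}

\subsection{Free massive scalar field on a static background}

We assume that $zN$ and $zR$ are smooth at $z=0$ and equal to $1+O(z^2)$. Take a scalar with $m^2\ge0$, and set $\nu=\sqrt{d^2/4+m^2}$, so that $\Delta=d/2+\nu$. Let $Y$ be a real harmonic with $-\nabla^2_\Sigma Y=k^2Y$. The modes $\phi=R^{(1-d)/2}u(z)\,Ye^{-\im\omega t}$ obey
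\be
-u''+Vu=\omega^2u,\qquad
V=m^2N^2+\frac{k^2N^2}{R^2}+\frac{(R^{(d-1)/2})''}{R^{(d-1)/2}}
\equiv\frac{\nu^2-\frac14}{z^2}+U ,
\label{radial}
\ee
where $U$ is bounded near $z=0$. The three classes are defined as follows.
\begin{enumerate}
\item[I.] There is a regular horizon with surface gravity $\kappa>0$. That is, $L=\infty$, and $e^{2\kappa z}N^2$ and $R$ are positive smooth functions of $e^{-2\kappa z}$ up to the horizon.
\item[II.] $L=\infty$, the field is in its ground state, and $U$ is integrable. An example is the $k=0$ mode of a flow to an infrared AdS region.
\item[III.] $L<\infty$, and $V-(\nu'^2-\frac14)/(L-z)^2$ is integrable near $z=L$ for some $\nu'\ge0$. There we impose $u\propto(L-z)^{\nu'+1/2}$. This covers a second AdS boundary and a smooth center.
\end{enumerate}

For classes I and II we compare $\varrho$ with the conformal measure $\varrho_0$, whose Laplace transform is $G_0$:
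\be
G_0(\tau)=\left(\frac{\kappa}{2\sin\frac{\kappa\tau}{2}}\right)^{2h},\qquad
d\varrho_0=\frac{\kappa^{2h-1}e^{\pi E/\kappa}}{2\pi\Gamma(2h)}
\left|\Gamma\Big(h+\frac{\im E}{\kappa}\Big)\right|^2dE .
\ee
At $\kappa=0$ this means $d\varrho_0=E^{2h-1}dE/\Gamma(2h)$ on $E>0$. Let $w(E)$ be the density of the absolutely continuous part of $\varrho$ relative to $\varrho_0$.

In Appendix \ref{app} we apply the extrapolation dictionary to a single harmonic. It gives \eqref{UV} with $h=\nu+\frac12$, together with
\begin{align}
\text{I:}\quad& d\varrho=w\,d\varrho_0,\quad w\text{ even, continuous and positive},\quad w=1+o(1/|E|),
\label{specI}\\
\text{II:}\quad& w\to1\quad\text{as }E\to\infty,
\label{specII}\\
\text{III:}\quad& \varrho=\sum_{j\ge0}\varrho_j\delta_{\omega_j},\quad
\omega_j=\frac{\pi j}{L}+\text{const}+O(1/j),\quad 0<\varrho_j\sim\text{const}\times j^{2h-1}.
\label{specIII}
\end{align}
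No other property of the background enters the calculation of $C(t)$.

\subsection{Comparing two measures}

In the energy representation, the Krylov basis consists of orthogonal polynomials \cite{Muck}, and the evolved state is the function $f(E)=e^{-\im Et}$. Define
\be
d\mu=\frac{e^{-2\e E}d\varrho}{G_0(2\e)},\qquad d\mu_0=\frac{e^{-2\e E}d\varrho_0}{G_0(2\e)} .
\ee
Both measures have exponential moments, so polynomials are dense. The first $n$ Krylov vectors span the space $\mathcal P_n$ of polynomials of degree less than $n$. The probability of lying at site $n$ or beyond is therefore the squared distance from $\mathcal P_n$. Summing over $n$ gives
\be
C(t)=\frac{G_0(2\e)}{G(2\e)}\,\mathcal C_\mu[f],\qquad
\mathcal C_\mu[\chi]\equiv\sum_{n\ge1}\ \min_{P\in\mathcal P_n}\|\chi-P\|_\mu^2 .
\label{dist}
\ee
The prefactor tends to one as $\e\to0$. The quadratic form $\mathcal C_\mu$ increases with $\mu$.

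The representation \eqref{dist} was used in \cite{bands} to show that a uniformly small relative change of the measure produces an equally small relative change of the complexity. Here we need more, since $w-1$ is of order one at low energy however small $\e$ is. We must find out which energies the complexity is sensitive to.

Expand $\chi=\sum_n\varphi_np_n$ in the orthonormal polynomials of $\mu_0$, and define
\be
r_n=\sum_{l\ge n}\varphi_lp_l,\qquad D_\chi(E)=\sum_{n\ge1}|r_n(E)|^2 ,
\ee
so that $\int D_\chi d\mu_0=\mathcal C_{\mu_0}[\chi]$. If $\mu\ge\tilde w\mu_0$ for a positive function $\tilde w$, then
\be
2\,\mathcal C_{\mu_0}[\chi]-\int \frac{D_\chi}{\tilde w}\,d\mu_0\ \le\ \mathcal C_\mu[\chi]\ \le\ \int D_\chi\,d\mu .
\label{sandwich}
\ee
The upper bound follows from the trial polynomial $P=\chi-r_n$. For the lower bound, integrate
\be
\tilde w\,|\chi-P|^2\ge2\re\big[\bar r_n(\chi-P)\big]-|r_n|^2/\tilde w
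\ee
against $\mu_0$. Since $r_n$ is orthogonal to $\mathcal P_n$, the first term on the right gives $2\|r_n\|^2_{\mu_0}$ for every $P\in\mathcal P_n$. Summing over $n$ proves \eqref{sandwich}.

To evaluate $D_\chi$, let $\hat n$ be the number operator of the reference chain, $\hat np_n=np_n$, and write $\chi_\theta=e^{\im\theta\hat n}\chi$. Summing a geometric series gives
\be
\sum_{n\ge1}r_ne^{\im(n-1)\theta}=\frac{\chi-\chi_\theta}{1-e^{\im\theta}} .
\ee
Parseval's identity then yields
\be
D_\chi(E)=\frac1{4\pi}\int_{-\infty}^\infty dv\,|\chi(E)-\chi_\theta(E)|^2,\qquad v=\cot\frac\theta2,\quad|\theta|\le\pi .
\label{parseval}
\ee
We will use the elementary relations
\be
\theta^2\le\min\Big(\frac{\pi^2}{1+v^2},\frac4{v^2}\Big),\qquad
\frac1{4\pi}\int dv\,\min\Big(4X^2,\frac{4Z^2}{v^2}\Big)=\frac4\pi XZ\quad(X,Z>0).
\label{elem}
\ee

\subsection{Coherent states of the reference chain}

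The $p_n$ are Meixner--Pollaczek polynomials, or Laguerre polynomials if $\kappa=0$. With a suitable choice of signs, their generating function \cite{KLS} is
\be
e^{-(s-\e)E}=\frac{G_0(s+\e)}{G_0(2\e)}\sum_{n\ge0}\sqrt{\frac{(2h)_n}{n!}}\,\zeta(s)^np_n(E),\qquad
\zeta(s)=\frac{\sin\frac\kappa2(s-\e)}{\sin\frac\kappa2(s+\e)} .
\label{gen}
\ee
It converges for every real $E$ when $|\zeta|<1$. The function $\zeta$ maps the strip $0<\re s<\beta/2$ onto the disk of coherent states \cite{CMP}. It pulls the hyperbolic metric $2|d\zeta|/(1-|\zeta|^2)$ back to $\kappa|ds|/\sin(\kappa\re s)$.

At $s=\e+\im t$ the distribution $|\varphi_n|^2$ is negative binomial. Its first two moments are
\be
C_0(t)=\frac{2h|\zeta|^2}{1-|\zeta|^2}=2h\,\frac{\sinh^2(\kappa t/2)}{\sin^2\kappa\e},\qquad
\langle\hat n^2\rangle=C_0+\Big(1+\frac1{2h}\Big)C_0^2 .
\label{C0}
\ee
The first is the known conformal result \cite{Caputa}.

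The useful consequence of \eqref{gen} is that $f_\theta$ is again a single exponential,
\be
f_\theta(E)\propto e^{-(s_\theta-\e)E},\qquad\zeta(s_\theta)=e^{\im\theta}\zeta(\e+\im t).
\ee
Its norm in the \emph{true} measure is therefore a value of the true two-point function,
\be
\|f_\theta\|^2_\mu=\frac{G(2\re s_\theta)}{G_0(2\re s_\theta)} .
\label{norm}
\ee
The coherent states serve only as trial functions. The physical system need not have any symmetry beyond time translation.

\section{Spread complexity in black hole backgrounds}
\label{sec_bh}

\subsection{The complexity at all times}
\label{sec_all}

We first derive an estimate valid for any $\kappa\ge0$. Suppose that $G$ satisfies \eqref{UV} and that
\be
\Lambda\equiv\sup_{0<\tau<\beta}\frac{G(\tau)}{G_0(\tau)}<\infty .
\label{Lambda}
\ee
We claim that
\be
\int D_f\,d\mu\le\big(1+o(1)\big)\,C_0(t),
\label{key}
\ee
where $o(1)$ vanishes as $\e\to0$, uniformly in $t$.

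Fix $\delta>0$ and split the integral \eqref{parseval} at $|v|=\delta C_0$. By \eqref{norm}, $\|f-f_\theta\|_\mu^2\le4\Lambda$. The region $|v|<\delta C_0$ therefore contributes at most $2\Lambda\delta C_0/\pi$.

In the region $|v|\ge\delta C_0$, the hyperbolic distance from $\zeta$ to $e^{\im\theta}\zeta$ is at most
\be
\frac{2|\zeta||\theta|}{1-|\zeta|^2}\le|\theta|\Big(1+\frac{C_0}h\Big)\le\pi+\frac2{h\delta}.
\ee
The metric on the strip is no smaller than $|ds|/\re s$. Hence $s_\theta=\im t+\e x_\theta$, where $x_\theta$ lies in a compact subset of the right half-plane that depends only on $\delta$ and $h$.

Write $\partial_\theta f_\theta=(a_\theta+b_\theta\,\e E)\,e^{-(s_\theta-\e)E}$. The overlaps of these vectors are
\be
\langle\partial_\theta f_\theta,\partial_{\theta'}f_{\theta'}\rangle_\mu
=(\bar a_\theta-\bar b_\theta\partial_x)(a_{\theta'}-b_{\theta'}\partial_x)\,
\frac{G(\e x)}{G_0(2\e)}\bigg|_{x=\bar x_\theta+x_{\theta'}} .
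\label{overlap}
\ee
The time $t$ has dropped out of the argument of $G$, which is the reason the estimate is uniform.

By \eqref{UV}, $G(\e x)/G_0(2\e)\to(2/x)^{2h}$ for $x>0$. Since $|G(\tau)|\le G(\re\tau)$, Vitali's theorem makes this convergence locally uniform in $\re x>0$, together with all derivatives. The same is true with $G_0$ in place of $G$.

For $\theta=\theta'$, the limit of \eqref{overlap} is a positive definite form in $(a_\theta,b_\theta)$, because it is the Gram matrix of $1$ and $\e E$ in a gamma distribution. Moreover $\|\partial_\theta f_\theta\|^2_{\mu_0}=\langle\hat n^2\rangle$. It follows that $|a_\theta|^2+|b_\theta|^2\le c_\delta\langle\hat n^2\rangle$ for small $\e$. The overlaps in $\mu$ and in $\mu_0$ thus differ by $o(1)\langle\hat n^2\rangle$. Integrating both angles from $0$ to $\theta$ gives
\be
\|f-f_\theta\|^2_\mu\le\|f-f_\theta\|^2_{\mu_0}+o(1)\,\theta^2\langle\hat n^2\rangle .
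\ee
The first term contributes at most $C_0$ to \eqref{key}. For the second, \eqref{elem} and \eqref{C0} give
\be
\langle\hat n^2\rangle\int_{|v|\ge\delta C_0}\theta^2dv\le(C_0+2C_0^2)\min\Big(\pi^3,\frac8{\delta C_0}\Big)
\le\Big(\pi^3+\frac{16}\delta\Big)C_0 .
\ee
Taking $\e\to0$ and then $\delta\to0$ proves \eqref{key}.

Now let $\kappa>0$. The KMS relation $G(\beta-\tau)=G(\tau)$ and \eqref{UV} imply \eqref{Lambda}. Equations \eqref{sandwich} and \eqref{key} then give $C\le(1+o(1))C_0$. This upper bound holds in every thermal system obeying \eqref{UV}.

For the lower bound we need only
\be
\inf_Ew>0,\qquad\liminf_{E\to\infty}w\ge1 .
\label{weak}
\ee
This follows from \eqref{specI}. Appendix \ref{app} also verifies it for point insertions in planar black branes with $N\le R$. Choose $\tilde w=\min(w,1)$. Then $1/\tilde w$ is bounded and tends to one as $E\to\infty$, so the auxiliary measure $\varrho_0/\tilde w$ satisfies \eqref{UV} and \eqref{Lambda}. Applying \eqref{key} to it gives $\int D_f\,d\mu_0/\tilde w\le(1+o(1))C_0$. The left inequality of \eqref{sandwich} becomes $C\ge(1-o(1))C_0$. Therefore
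\be
\lim_{\e\to0}\ \sup_{t>0}\left|\frac{2\pi^2\e^2\,C(t)}{h\beta^2\sinh^2(\pi t/\beta)}-1\right|=0 .
\label{thermal}
\ee
The BTZ formula thus holds in every dimension and at every time, although the quasinormal frequencies and the return amplitude depend on the background.

\subsection{The growth rate}

An asymptotic formula cannot always be differentiated, and the state oscillates on the short time scale $\e$. We now use the stronger property \eqref{specI} to control $\dot C$ at fixed $t>0$.

Let $g=|w-1|/\min(w,1)$, which is bounded and $o(1/|E|)$. Taking $\tilde w=w$ in \eqref{sandwich} gives
\be
\big|\mathcal C_\mu[\chi]-\mathcal C_{\mu_0}[\chi]\big|\le I[\chi]\equiv\int g\,D_\chi\,d\mu_0 .
\ee
All these forms are bounded by a multiple of $\mathcal C_{\mu_0}$, so we may differentiate them along $f(t)$. A Hermitian form dominated by a positive form obeys the Cauchy--Schwarz inequality with respect to it. Thus
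\be
\Big|\frac d{dt}\mathcal C_\mu[f]-\dot C_0\Big|\le2\sqrt{I[f]\,I[\dot f]} .
\label{CS}
\ee
Norms in this subsection refer to $\mu_0$. Since $\|f\|=1$ and $\|\dot f\|=O(1/\e)$, it suffices to show that
\be
I[\chi]=o(1/\e)\,\|\chi\|^2\qquad\text{for }\chi=f,\ \dot f .
\label{Igoal}
\ee

By \eqref{gen}, each of these vectors is a linear function of $\hat n$ acting on $f$. This has two consequences. First, $\|\hat n\chi\|=O(\e^{-2})\|\chi\|$, because the moments of $\e^2\hat n$ converge to those of a gamma distribution. Second, $\chi_\theta$ and $\partial_\theta\chi_\theta$ have the form $Q(E)e^{-(s_\theta-\e)E}$ with $\deg Q\le2$. We therefore introduce
\be
\eta(\mathcal E)=\sup_{\deg Q\le2}\frac{\int g\,|Q|^2e^{-2\sigma E}d\varrho_0}{\int|Q|^2e^{-2\sigma E}d\varrho_0},
\qquad\mathcal E=h\kappa\cot\kappa\sigma ,
\ee
where $\mathcal E$ is the mean energy of a coherent state with $\re s=\sigma$.

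The function $\eta$ is bounded, and $\eta=o(1/|\mathcal E|)$ at large $|\mathcal E|$. To see this for $\sigma\to0$, write $Q$ as a polynomial in $\sigma E$ with a unit coefficient vector. The denominator is then of order $\sigma^{-2h}$. Given $\delta>0$, choose $E_1$ such that $g<\delta/E$ for $E>E_1$. This range contributes $O(\delta\sigma^{1-2h})$ to the numerator, and the rest contributes $O(1)$. As $2h>1$, we obtain $\eta=o(\sigma)$. The limit $\sigma\to\beta/2$ follows from $E\to-E$.

Next we need the mean energy $\mathcal E_\theta$ of $f_\theta$. The reference Hamiltonian is tridiagonal with diagonal entries $\mathcal E_0(1+n/h)$, where $\mathcal E_0=h\kappa\cot\kappa\e$ \cite{Caputa}. Hence $\mathcal E_\theta$ equals $\mathcal E_0(1+C_0/h)$ plus a first harmonic in $\theta$. Its value and slope at $\theta=0$ are $\mathcal E_0$ and $\dot C_0$, so
\be
\mathcal E_\theta=\mathcal E_0\Big[1+\frac{C_0}h(1-\cos\theta)\Big]+\dot C_0\sin\theta .
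\ee
Put $v=y/\e$. There is a constant $y_0$ such that $\mathcal E_\theta\ge\mathcal E_0/2$, and so $\eta=o(\e)$, for all $|y|\ge y_0$. In this region
\be
\int g\,|\chi-\chi_\theta|^2d\mu_0\le o(\e)\min\big(4\|\chi\|^2,\theta^2\|\hat n\chi\|^2\big).
\ee
By \eqref{elem}, its contribution to $I[\chi]$ is $o(\e)\|\chi\|\|\hat n\chi\|=o(1/\e)\|\chi\|^2$. The remaining region contributes at most
\be
\frac{\|\chi\|^2}{2\pi\e}\int_{-y_0}^{y_0}dy\,\big[\eta(\mathcal E_0)+\eta(\mathcal E_\theta)\big].
\ee
At fixed $y\neq0$, $\e\mathcal E_\theta$ converges to a quadratic polynomial in $1/y$ with constant term $h$. Hence $|\mathcal E_\theta|\to\infty$ for almost every $y$, and the integral tends to zero by dominated convergence. This proves \eqref{Igoal}, and \eqref{CS} gives
\be
\lim_{\e\to0}\e^2\dot C(t)=\frac h\kappa\sinh\kappa t .
\label{rate}
\ee

\subsection{Comments on finite regulator}

The same method bounds the growth at any $0<\e<\beta/2$. For complex $x$ with $|x\zeta|<1$, the vector $x^{\hat n}f$ is a single exponential, so
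\be
\|x^{\hat n}f\|^2_\mu\le\Lambda\|x^{\hat n}f\|^2_{\mu_0}=\Lambda\Big[1-\frac{(|x|^2-1)C_0}{2h}\Big]^{-2h}.
\ee
If $C_0\ge h/3$, this is at most $4^h\Lambda$ on the disk $|x|\le1+h/(3C_0)$. Cauchy's estimate then gives $\|\partial_\theta f_\theta\|_\mu\le3\cdot2^h\sqrt\Lambda\,C_0/h$. Using \eqref{elem} for the upper bound and monotonicity for the lower one, we find
\be
(\inf w)\,C_0(t)\le\frac{G(2\e)}{G_0(2\e)}\,C(t)\le\frac{12\cdot2^h\Lambda}{\pi h}\,C_0(t).
\label{finite}
\ee
The growth exponent in the black hole backgrounds above is therefore exactly $2\pi/\beta$ for every regulator.

At $\e=\beta/4$, $C(t)$ is the Krylov operator complexity with the Wightman inner product. The bound $2\pi/\beta$ on its exponent is usually inferred from smooth linear growth of the Lanczos coefficients \cite{Parker}, and was conjectured more generally in \cite{ADS}. The upper bound in \eqref{finite} proves it for every operator obeying \eqref{UV}, with no assumption on these coefficients.

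\section{Spread complexity at zero temperature}
\label{sec_zero}

\subsection{Continuous spectrum}
\label{sec_cont}

Let $\varrho$ be supported on $E\ge0$ and satisfy \eqref{UV} and \eqref{specII}. We allow any behavior at low energy, including gaps and bound states. The freedom we use is that a constant shift of $H$ does not change $C(t)$.

For the upper bound, shift the spectrum up by one unit. Then $G$ becomes $e^{-\tau}G$, which satisfies \eqref{UV} and also \eqref{Lambda} with $\kappa=0$. Thus \eqref{key} applies.

For the lower bound, choose $E_1\ge0$ with $w\ge1/2$ for $E>E_1$, and shift the spectrum down by $E_1$. Since $(E+E_1)^{2h-1}\ge E^{2h-1}$ for $E>0$, the shifted measure dominates $\tilde w\varrho_0$, where $\tilde w(E)=\min\big(1,w(E+E_1)\big)$. This function is at least $1/2$ and tends to one, so the argument below \eqref{weak} applies. Together the two bounds give
\be
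\lim_{\e\to0}\ \sup_{t>0}\left|\frac{2\e^2\,C(t)}{h\,t^2}-1\right|=0 .
\label{vacuum}
\ee

This covers class II. It also covers a scalar operator inserted at a point in any vacuum that is Poincar\'e invariant in $d\ge3$ noncompact spacetime dimensions. Indeed, the K\"all\'en--Lehmann representation gives
\be
\frac{d\varrho}{dE}\propto\int_0^{E^2}d\sigma(M^2)\,(E^2-M^2)^{(d-3)/2},\qquad d\sigma\ge0,
\ee
which is nondecreasing in $E$. A monotone density whose Laplace transform obeys \eqref{UV} is asymptotic to $E^{2h-1}/\Gamma(2h)$, by the Tauberian theorem in \cite[Sec.~XIII.5]{Feller}. This is \eqref{specII}.

Comparing \eqref{vacuum} with \eqref{thermal} shows where the temperature enters. In class I, negative energies carry a total probability of order $\e^{2h}$. If this small tail is deleted, \eqref{vacuum} applies, and the exponential growth disappears.

\subsection{Discrete spectrum}

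In class III the true and reference levels lie at different energies, so \eqref{sandwich} does not apply. We compare the spaces of polynomials directly.

Choose units with $L=\pi$ and shift the energy so that
\be
\omega_j=j+\delta_j,\qquad\sum_j\delta_j^2<\infty .
\ee
The levels are distinct, so $c^{-1}|j-l|\le|\omega_j-\omega_l|\le c|j-l|$. Here and below, $c$ denotes constants independent of $\e$. We regard functions of the energy as sequences, with norm
\be
\|\chi\|^2=\sum_j\lambda_j^2|\chi_j|^2,\qquad\lambda_j^2=(1-q)^{2h}\frac{(2h)_j}{j!}q^j,\qquad q=e^{-2\e}.
\ee
With levels at the integers, this is the measure of global AdS, for which \cite{LiTian}
\be
C_0(t)=\frac{2h}{\sinh^2\e}\sin^2\frac t2 .
\ee
By \eqref{specIII}, the true probabilities are $w_j\lambda_j^2$, where $c^{-1}\le w_j\le c$, and $w_j\to1$ when $j\to\infty$ and $\e\to0$.

Let $V_n$ and $V_n^0$ be the spaces of sequences $P(\omega_j)$ and $P(j)$ with $P\in\mathcal P_n$. By \eqref{dist}, $C=\sum_nd_n^2$ and $C_0=\sum_n(d_n^0)^2$. Here $d_n$ is the distance of $e^{-\im\omega_jt}$ from $V_n$ in the true norm, and $d_n^0$ is the distance of $e^{-\im jt}$ from $V^0_n$ in the norm $\|\cdot\|$. We compare them in three steps.

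\paragraph{The low levels can be fitted freely.}
For a large constant $B$, set $M=\lceil B/\e\rceil$ and $J=\lfloor n/(3M)\rfloor$. The Laguerre polynomial satisfies $|L_M(y)|\le e^{y/2}$ for $y\ge0$ \cite{Szego}. Hence the polynomial
\be
F(x)=\left[\frac{1-L_M(y)}{My}\right]^{3J},\qquad y=\frac{2\e x}{3J},
\ee
obeys $F(0)=1$ and $|F(x)|\le e^{\e x}\big(3J/(Bx)\big)^{3J}$ for $x>0$. For $l<J$, define
\be
P_l(E)=F(E-\omega_l)\prod_{i<2J,\ i\ne l}\frac{E-\omega_i}{\omega_l-\omega_i}.
\ee
Its degree is less than $3JM\le n$. On the first $2J$ levels it equals one at $\omega_l$ and zero elsewhere.

At $E=\omega_j$ with $j\ge2J$, the product is bounded by $(cj)^{2J-1}/[l!\,(2J-1-l)!]$, and hence by $(cj/J)^{2J}$. We also have $\lambda_j/\lambda_l\le c\,j^he^{-\e(j-l)}$. Therefore
\be
\frac{\lambda_j}{\lambda_l}|P_l(\omega_j)|\le c\,j^h\left(\frac{cJ}{B^3j}\right)^J,
\ee
with $c$ independent of $B$. Fix $B$ and $J_0$ so large that, for $J\ge J_0$, the squares of these numbers summed over $l<J$ and $j\ge2J$ are below $e^{-2J}$.

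It follows that any sequence $\chi$ supported on $j<J$ is reproduced exactly on those levels by an element of $V_n$, with total error at most $e^{-J}\|\chi\|$. Setting $\delta_j=0$ gives the same statement for $V_n^0$.

\paragraph{Only $n$ of order $\e^{-2}$ matters.}
Since $\sum_j\lambda_j^2e^{\e j}\le4^h$, the levels $j\ge J$ have total weight at most $4^he^{-\e J}$. Fitting the state on the levels $j<J$ gives
\be
d_n^2,\ (d_n^0)^2\le c\,e^{-n\e^2/c}.
\ee
For $J<J_0$ this bound is trivial, because $n\e^2$ is then bounded. By dominated convergence, $\e^2(C-C_0)\to0$ will follow if $d_n-d_n^0\to0$ whenever $n\e^2$ tends to a positive limit. From now on, constants may depend on that limit.

In this regime $J$ is of order $1/\e$. We can remove the residual of any approximation on $j<J$ at a cost $O(e^{-J})$, and $w_j\to1$ uniformly on $j\ge J$. Hence computing $d_n$ with the norm $\|\cdot\|$ changes it by $o(1)$. Also $\|e^{-\im\omega_jt}-e^{-\im jt}\|\le|t|\,\|\delta_j\|\to0$. It remains to show that the orthogonal projectors onto $V_n$ and $V_n^0$ approach each other in norm. The two spaces have the same finite dimension, so it suffices to show that every unit vector of $V_n^0$ lies within $o(1)$ of $V_n$, uniformly.

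\paragraph{Moving the levels.}
Take a unit vector $P(j)$ of $V_n^0$. By the first step, its restriction to $j<J$ is within $e^{-J}$ of both spaces. After subtracting the corresponding fit in $V_n^0$, we may assume that $P(j)=0$ for $j<J$ and $\|P\|\le2$.

Let $\nabla$ be the forward difference. It maps the Meixner polynomial of degree $l$ and parameter $2h$ to a multiple of the one of degree $l-1$ and parameter $2h+1$. Their norms \cite{KLS} give $\sum_j\lambda_j^2(j+2h)|\nabla p_l(j)|^2=l(1-q)/q$ for the orthonormal polynomials $p_l$. Iterating, and using orthogonality,
\be
\sum_j\lambda_j^2\,(j+2h)_r\,|\nabla^rP(j)|^2\le\Big(n\,\frac{1-q}q\Big)^r\|P\|^2 .
\ee
Set $K=\lceil4n(1-q)/q\rceil$, which exceeds $J$ and is also of order $1/\e$. On the levels $j\ge K$, the norm of $\nabla^rP$ is at most $2^{-r}\|P\|$. Now use Newton's formula $P(j+\delta_j)=\sum_r\binom{\delta_j}r\nabla^rP(j)$, with $|\binom{\delta_j}r|\le|\delta_j|$ for $r\ge1$ and $|\delta_j|\le1$. It gives
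\be
\Big(\sum_{j\ge K}\lambda_j^2\,|P(\omega_j)-P(j)|^2\Big)^{1/2}\le\|P\|\sup_{j\ge K}|\delta_j|\to0 .
\label{newton}
\ee

To handle $j<K$, define
\be
S(E)=\prod_{i<K}\frac{E-\omega_i}{E-i},\qquad S_l=\prod_{i<K,\ i\ne l}\Big(1-\frac{\delta_i}{l-i}\Big),
\ee
and
\be
\tilde P(E)=S(E)P(E)+\sum_{J\le l<K}\frac{\delta_lS_lP(l)}{E-l}.
\ee
The sum cancels all poles of $SP$, so $\tilde P\in\mathcal P_n$. Its values at the true levels are
\be
\tilde P(\omega_j)=\sum_{\substack{J\le l<K\\ l\ne j}}\frac{\delta_lS_lP(l)}{\omega_j-l}
+\begin{cases}0,&j<J,\\ S_jP(j),&J\le j<K,\\ S(\omega_j)P(\omega_j),&j\ge K.\end{cases}
\label{values}
\ee
The convolution $\sum_{i\ne j}|\delta_i|/|j-i|$ of two square-summable sequences vanishes as $j\to\infty$. Hence $S_j$ and $S(\omega_j)$ tend to one uniformly in the ranges shown. With \eqref{newton}, the second term of \eqref{values} differs from $P(j)$ by $o(1)$ in norm.

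For the first term, note that $\lambda_j\le c\sqrt\e$ for all $j$, while $\lambda_l\ge\sqrt\e/c$ for $J\le l<K$. By the Cauchy--Schwarz inequality, its squared norm is at most
\be
c\,\|P\|^2\sum_{l\ge J}\delta_l^2\sum_{j\ne l}\frac1{(j-l)^2}\to0 .
\ee
Thus $\|\tilde P(\omega_j)-P(j)\|\to0$ uniformly, as required. Restoring $L$, we conclude that
\be
\lim_{\e\to0}\e^2C(t)=\frac{2hL^2}{\pi^2}\sin^2\frac{\pi t}{2L},
\label{discrete}
\ee
uniformly on bounded time intervals.

\section{Classical interpretation}
\label{sec_classical}

\subsection{The momentum--complexity relation}

Consider a particle released from rest at $z=\e$. We give it mass $h$, which is $m$ to leading order for a heavy field, so that its energy $E_p=hN(\e)\simeq h/\e$ matches that of the state. The Hamiltonian $\sqrt{p_z^2+h^2N^2}$ gives
\be
p_z=E_p\dot z,\qquad\dot z^2=1-\frac{N(z)^2}{N(\e)^2}.
\ee
As $\e\to0$ the trajectory approaches the null ray $z=t$, reflected at $z=L$ and $z=0$ in class III. This limit does not depend on $N$.

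The Euclidean $(t,z)$ section carries a unique complete metric of curvature $-1$ in its conformal class. Its conformal factor is $\hat N=\kappa/\sinh\kappa z$, with the values of $\kappa$ listed in the Introduction. The momentum conjugate to distance in this metric is $p_{\hat\rho}=p_z/\hat N$, and
\be
\frac1\e\int_0^tp_{\hat\rho}\,dt'=\frac{E_p}\e\int_\e^{z(t)}\frac{dz}{\hat N}
=\frac{E_p}{\e\kappa^2}\big[\cosh\kappa z(t)-\cosh\kappa\e\big].
\label{integrated}
\ee
The reflections in class III leave $\cosh\kappa z=\cos(\pi z/L)$ unchanged. In all three classes, therefore, $\e^2$ times \eqref{integrated} tends to $2h\sinh^2(\kappa t/2)/\kappa^2$. Comparison with \eqref{thermal}, \eqref{vacuum} and \eqref{discrete} proves \eqref{new}. Since $\e p_{\hat\rho}\to h/\hat N(t)$, the differential form in class I follows from \eqref{rate}.

Along one trajectory, any function of time can be matched by some choice of radial coordinate. The content of \eqref{new} is that the coordinate is fixed in advance by the conformal structure, and is the same for all masses and harmonics.

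This coordinate is also unique. Let $y(z)$ be another one, independent of $\e$ and with $1/y'$ continuous up to the boundary. For $t<L$, the same calculation gives
\be
\e\int_0^tp_y\,dt'\to h\int_0^t\frac{dz}{y'(z)} .
\ee
This is proportional to \eqref{main} only if $y'\propto\hat N$. For the proper distance we have $y'=N$, and the behavior $N\sim\hat N\sim1/z$ at the boundary fixes the constant. Hence
\be
C(t)=\frac1\e\int_0^tp_\rho\,dt'+o(\e^{-2})\ \text{ for all }t
\qquad\Longleftrightarrow\qquad N=\hat N .
\label{iff}
\ee

The known relations are special cases of \eqref{integrated}. The radial sections used in \cite{Caputa,LiTian} are the Rindler, Poincar\'e and global patches of AdS$_2$, which are exactly the three solutions of $N=\hat N$. A single harmonic in global AdS$_{d+1}$ with $d\ge2$ has instead $N=1/\sin z$ and $L=\pi/2$, so that $\hat N=2/\sin2z$. Then \eqref{integrated} is proportional to
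\be
\sin^2z(t)-\sin^2\e=N^{-2}\big(z(t)\big)-N^{-2}(\e),
\ee
which is the form of the lapse-function relation found in \cite{QLT}.

\subsection{Comments on black branes, flows and confinement}

For the planar Schwarzschild--AdS$_{d+1}$ black brane, with its horizon at $y=1$,
\be
N=\frac{\sqrt{1-y^d}}y,\qquad R=\frac1y,\qquad z=\int_0^y\frac{dy'}{1-y'^d},\qquad\kappa=\frac d2 .
\ee
By \eqref{rate}, the ratio $\e\dot C/p_\rho$ tends to $N/\hat N$ evaluated at $z=t$. Near the horizon,
\be
z+\frac1d\log(1-y^d)\to\int_0^1\frac{1-y'^{\,d-1}}{1-y'^d}\,dy'=\frac{\psi(1)-\psi(1/d)}d,
\ee
where $\psi$ is the digamma function. It follows that
\be
\lim_{t\to\infty}\lim_{\e\to0}\frac{\e\dot C}{p_\rho}=\frac1d\,e^{[\psi(1)-\psi(1/d)]/2}
=\begin{cases}1,&d=2,\\ 3^{-1/4}e^{\pi/(4\sqrt3)}\approx1.20,&d=3,\\ 2^{-1/2}e^{\pi/4}\approx1.55,&d=4.\end{cases}
\ee
Since $N/\hat N\to1$ at the boundary, the mismatch cannot be absorbed into a normalization. For a point insertion, \eqref{thermal} gives the same numbers for the ratio of $C$ to the time integral of $p_\rho/\e$.

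In a flow between two AdS regions, $zN$ interpolates between the two AdS radii. The slope of $p_\rho(t)$ changes accordingly, and \cite{NR} relates this slope to a $c$-function. For the state \eqref{state}, however, \eqref{vacuum} shows that the coefficient of $t^2$ keeps its ultraviolet value at all times, at leading order in $\e$.

In a confining geometry the particle bounces, and \eqref{old} predicts an oscillating complexity \cite{FN,Chatzis}. A single harmonic with the spectrum \eqref{specIII} does oscillate, but with the pure sinusoid \eqref{discrete}, whatever the shape of the warp factor. A point insertion with at least three noncompact boundary dimensions instead obeys \eqref{vacuum}, provided \eqref{UV} holds. Its complexity then grows without bound, so no momentum of a periodic radial orbit describes it. These conclusions concern the state \eqref{state}. They leave open whether the proper momentum describes some other state.

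\section{Summary and Outlook}
\label{sec_summary}

We have computed the spread complexity of a quantized probe in static, asymptotically AdS backgrounds without assuming conformal symmetry. The coherent-state mechanism of \cite{LiTian} is not necessary for a momentum--complexity relation. At leading order in the regulator, the complexity depends on the short-distance weight $h$ and on one conformal modulus, $\beta$ or $L$. It equals the integrated radial momentum in the hyperbolic metric with that modulus. The proper-momentum proposal is the special case in which the physical radial metric is already this one.

The scope of these statements is as follows. We work in the probe approximation. Apart from the bounds \eqref{finite}, the results hold as $\e\to0$, which is the regime of the original proposal, whereas the global AdS formula of \cite{LiTian} is exact in $\e$. We have proved pointwise convergence of the rate only under \eqref{specI}; in the other cases the relation is established in integrated form. For a discrete spectrum we control bounded times, and we do not describe the eventual dephasing of the revivals.

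The rest of the geometry can enter only through subleading terms in $\e$. The function $D_f$ in \eqref{parseval} measures the response of the complexity to the spectral weights, and offers a starting point for computing these terms. It would also be useful to treat rotating backgrounds and probes whose transverse momentum scales as $1/\e$, where \cite{QLT} indicates a richer structure. Shock-wave backgrounds, which are not static, require a separate analysis.

\appendix
\section{Spectral weights of the scalar field}
\label{app}

Normalize the solution of \eqref{radial} by $u\simeq z^{\nu+1/2}$ at the boundary. If $L=\infty$, it oscillates at large $z$ with some amplitude $\mathcal A(\omega)$. Delta-normalized modes have amplitude $\sqrt{2/\pi}$ and enter the field with a factor $1/\sqrt{2\omega}$. For $\co=\lim_{z\to0}z^{-\Delta}\phi$ this gives the standard expression (see, e.g., \cite{FL})
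\be
\frac{d\varrho}{dE}=\frac1{\pi E\,\mathcal A(|E|)^2}\,\frac1{1-e^{-\beta E}} .
\label{density}
\ee
At zero temperature the last factor is replaced by the step function. We rescale $\co$ at the end to satisfy \eqref{UV}.

\paragraph{High frequency.}
Define $\mathcal J(x)=\sqrt{\pi x/2}\,J_\nu(x)$, $\mathcal Y(x)=\sqrt{\pi x/2}\,Y_\nu(x)$ and $b(x)=[x/(1+x)]^{\nu+1/2}$, all evaluated at $x=\omega z$. For any $\nu\ge0$ one has $|\mathcal J|\le c\,b$ and $|\mathcal Y|\le c/b$. Write
\be
u=\mathcal A_0\,y,\qquad\mathcal A_0=\frac{2^{\nu+1/2}\Gamma(\nu+1)}{\sqrt\pi\,\omega^{\nu+1/2}} .
\ee
Variation of constants gives
\be
y=\alpha\mathcal J+\gamma\mathcal Y,\qquad
\alpha=1-\frac1\omega\int_0^z\mathcal Y\,Uy\,dz',\qquad
\gamma=\frac1\omega\int_0^z\mathcal J\,Uy\,dz' .
\label{volterra}
\ee
As $b$ is increasing, this is a Volterra equation for $y/b$ with kernel bounded by $c|U|/\omega$. For integrable $U$, iteration gives $|y-\mathcal J|\le c\,b/\omega$ at large $\omega$. Hence $\gamma=O(1/\omega)$ and
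\be
\alpha(\infty)=1-\frac1\omega\int_0^\infty\mathcal J\mathcal Y\,U\,dz+O(\omega^{-2}).
\ee
The product $\mathcal J\mathcal Y$ is bounded and approaches $\frac12\sin(2\omega z+\text{const})$. The integral therefore tends to zero by the Riemann--Lebesgue lemma, and
\be
\mathcal A^2=\mathcal A_0^2\big[\alpha(\infty)^2+\gamma(\infty)^2\big]=\mathcal A_0^2\big[1+o(1/\omega)\big].
\label{amp}
\ee
Thus $d\varrho/dE\propto E^{2\nu}[1+o(1/E)]$. Stirling's formula gives $d\varrho_0/dE\propto E^{2h-1}[1+O(E^{-2})]$. This proves \eqref{UV} with $h=\nu+\frac12$, as well as \eqref{specII} and the asymptotics in \eqref{specI}. The function $w$ is even in class I because both measures obey the KMS relation.

\paragraph{Finite frequency in class I.}
The potential $V$ decays exponentially. The solution asymptotic to $e^{\im\omega z}$ is then continuous in $\omega$ and $k$, including at $\omega=0$. Its Wronskian with $u$ has modulus $\omega\mathcal A$. This is nonzero for $\omega\ne0$, because $u$ is real. At $\omega=0$ it equals $|u'(\infty)|$. The static equation
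\be
(R^{d-1}\phi')'=R^{d-1}N^2\big(m^2+k^2/R^2\big)\phi
\ee
shows that $R^{d-1}\phi'$ is positive and nondecreasing, so $u'(\infty)>0$. Hence \eqref{density} is continuous and positive for all real $E$, which completes the proof of \eqref{specI}.

\paragraph{Class III.}
Apply \eqref{volterra} from each end of the interval up to $z=L/2$, with indices $\nu$ and $\nu'$. On each half, $\alpha=1+O(1/\omega)$ and $\gamma=O(1/\omega)$. Each solution therefore reaches the midpoint with phase $\omega L/2+\text{const}+O(1/\omega)$. They match when the two phases add to a multiple of $\pi$. This multiple counts the nodes, so by Sturm's theorem consecutive multiples correspond to consecutive levels. Thus $\omega_jL=\pi j+\text{const}+O(1/j)$.

The matched solution has amplitude $\mathcal A_0(1+o(1))$ on both halves. Its weight is
\be
\varrho_j=\frac1{2\omega_j\int_0^Lu^2dz}=\frac{1+o(1)}{\omega_jL\,\mathcal A_0(\omega_j)^2}\sim\text{const}\times j^{2\nu},
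\ee
which proves \eqref{specIII}.

\paragraph{Point insertions in planar black branes.}
Now let $\Sigma=\mathbb R^{d-1}$ and $N\le R$, and integrate \eqref{density} over $\vec k$. We take as input the standard fact that the leading short-distance singularity of $G$ is the vacuum one, given by the identity term of the operator product expansion. This is \eqref{UV} with $h=\Delta$. It remains to check \eqref{weak}.

The modes with $k\le1$ already bound $w$ away from zero on compact energy intervals. At high energy, put $k=v\omega$ with fixed $0\le v<1$, and define
\be
Q=1-\frac{v^2N^2}{R^2}>0,\qquad\xi=\int_0^z\sqrt Q\,dz' .
\ee
Then $Q^{1/4}u$ solves a Schr\"odinger equation in $\xi$ with the $\omega$-independent potential
\be
\frac{V|_{k=0}}Q+Q^{-1/4}\partial_\xi^2Q^{1/4}.
\ee
This differs from $(\nu^2-\frac14)/\xi^2$ by an integrable function. Near the boundary $Q^{1/4}u\simeq(1-v^2)^{-\nu/2}\xi^{\nu+1/2}$, and $Q\to1$ at the horizon. Equation \eqref{amp} therefore gives $\mathcal A_0^2/\mathcal A^2\to(1-v^2)^\nu$, which is the vacuum value.

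The integrand in $\vec k$ is nonnegative, and the vacuum density comes entirely from $k<\omega$. Fatou's lemma, applied to the integral over $\vec k/\omega$, gives $\liminf_{E\to\infty}w\ge1$. Since $w$ is even, \eqref{weak} follows.

\end{document}
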